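\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf The smallest homogeneous polyhedral G\"omb\"oc\\ in high dimensions is a simplex}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We prove that in every dimension $d\geq 10^6$ there is a homogeneous simplex with exactly two static equilibria: a stable one, an unstable one, and no saddle of any index. If saddles are allowed, then a homogeneous $d$-simplex with one stable and one unstable equilibrium exists if and only if $d\geq 10$. This determines the smallest number of vertices, and of faces of each dimension, of a homogeneous mono-monostatic convex polyhedron for every $d\geq 10$.

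The first simplex is explicit: it is the regular simplex, measured in an inner product with a graded band matrix. Its equilibria solve a complementarity system, and we exclude all but two of them by short linear certificates. The second result comes from two planar spirals whose coordinate vectors are orthogonal. Both constructions can be verified by hand.

\section{Introduction}

A convex body has at least two static equilibria, at the boundary points nearest to and farthest from its center of mass. Arnold conjectured that a homogeneous body in $\R^3$ need not have any others, and V\'arkonyi and Domokos \cite{VD} confirmed this by constructing the G\"omb\"oc. For polyhedra the subject goes back to Conway and Guy \cite{CG}. Its main question is how few faces and vertices are compatible with $S=1$ stable equilibrium, with $U=1$ unstable equilibrium, or with both; such polyhedra are called \emph{mono-stable}, \emph{mono-unstable} and \emph{mono-monostatic}, respectively. In $\R^3$, Reshetov \cite{Reshetov} found a homogeneous mono-stable polyhedron with $14$ faces. A mono-unstable one with $18$ vertices is given in \cite{balancing}, and Boz\'oki, Domokos, Papp and Reg\H{o}s \cite{BDPR} showed that at least $7$ vertices are needed. Having both properties appears to be much more expensive. L\'angi \cite{Langi} proved that homogeneous mono-monostatic polyhedra exist, and the explicit example of Schettini Gherardini \cite{SG} has $56\,946$ faces. A prize is offered in \cite{balancing} for determining the smallest possible total number of faces, edges and vertices.

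In higher dimensions, each of the two properties separately can be achieved by a simplex. Dawson \cite{Dawson} constructed homogeneous mono-stable $d$-simplices for $d\geq10$, and their polars are mono-unstable \cite{balancing}. The dimensions $d\leq 8$ were excluded in \cite{Dawson,DFM,DF}, and $d=9$ is excluded by a theorem of Papp, Reg\H{o}s, Domokos and Boz\'oki \cite{PRDB}. Our main result is that a simplex can also solve Arnold's problem in its strictest form.

\begin{theorem}\label{thm:main}
For every $d\geq 10^6$ there is a homogeneous $d$-dimensional simplex with exactly two equilibrium points. Both are nondegenerate; one is stable and the other is unstable.
\end{theorem}

For a polyhedron in $\R^3$ without degenerate equilibria, $S=U=1$ rules out saddles by the Poincar\'e--Hopf formula. In higher dimensions that formula does not exclude them. If we prescribe only $S$ and $U$, we can find the exact threshold.

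\begin{theorem}\label{thm:ten}
Let $d\geq2$. A homogeneous $d$-dimensional simplex with $S=U=1$ exists if and only if $d\geq 10$.
\end{theorem}

The simplex minimizes the number of faces of every dimension. Thus for $d\geq10$ the smallest homogeneous mono-monostatic polyhedron has $d+1$ vertices and $d+1$ facets. To our knowledge, these minima had not been determined in any dimension $d\geq3$. We also show that a simplex with a freely chosen center of mass can have exactly two equilibria for every $d\geq4$ (Theorem~\ref{thm:loaded}), and we find all possible numbers of equilibria of nondegenerate homogeneous simplices for $d\geq10^6$ (Corollary~\ref{cor:even}).

We follow \cite{BDKR,PRDB,BDPR} in translating a question about equilibria into systems of inequalities, and in refuting these by nonnegative combinations. In those papers an infeasible system excludes a family of polyhedra. Here it excludes equilibria on a family of faces of one simplex, and six short calculations cover all faces in all large dimensions. The negative half of Theorem~\ref{thm:ten} is a direct consequence of the computer-assisted result of \cite{PRDB}. Nothing else in the paper depends on a computer.

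\subsection{Equilibria of convex polyhedra}\label{sec:def}

All polyhedra are convex, bounded and full-dimensional. Our terminology is that of \cite{balancing,BDPR}.

\begin{definition}
Let $P$ be a polyhedron in a $d$-dimensional Euclidean space, with center of mass at the origin. A boundary point $x$ of $P$ is an \emph{equilibrium point} if
\[ \langle x,x-y\rangle\geq0\qquad\text{for all } y\in P. \]
The points $y$ giving equality form a face $F$ of $P$, and $x$ is \emph{nondegenerate} if it lies in the relative interior of $F$. A nondegenerate equilibrium is \emph{stable} if $F$ is a facet, \emph{unstable} if $F$ is a vertex, and a \emph{saddle} otherwise.
\end{definition}

A boundary point nearest to the origin lies on a ball contained in $P$, hence on only one facet, and it is a stable equilibrium. A farthest point lies on the boundary of a ball containing $P$, and it is an unstable equilibrium. So for Theorem~\ref{thm:main} it suffices to find a simplex with \emph{at most} two equilibrium points, degenerate ones included.

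The center of mass of a homogeneous simplex is the average of its vertices, whatever the inner product. We may therefore fix the vertices and choose the inner product
\[ \langle x,y\rangle=x^\T Ay, \]
where $A$ is positive definite. The map $x\mapsto A^{1/2}x$ then carries the simplex and its equilibria to standard Euclidean space.

\section{From equilibria to complementarity systems}\label{sec:reduction}

Put $n=d+1$ and $W=\sqrt n-1$, so that $d=W^2+2W$. We write $\one$ for an all-ones vector, $e_i$ for the standard basis vectors, and $\alpha^+=\max(\alpha,0)$. Vectors in $\R^n$ are indexed by $0,\dots,d$. Let $\Delta\subset\R^d$ be the convex hull of the points
\begin{equation}\label{eq:vertices}
r_0=\frac{\one}{\sqrt n},\qquad r_i=e_i-\frac{\one}{W\sqrt n}\quad(i=1,\dots,d).
\end{equation}

\begin{lemma}\label{lem:reduction}
The set $\Delta$ is a simplex, regular in the standard inner product, and $\sum_j r_j=0$. Let $x$ be an equilibrium point of $\Delta$ in the inner product given by $A$. Let $s_0,\dots,s_d$ be its barycentric coordinates, and put $t_j=\langle x,x-r_j\rangle$. Then
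\begin{equation}\label{eq:compl}
s_j\geq0,\qquad t_j\geq0,\qquad s_jt_j=0\qquad(j=0,\dots,d),
\end{equation}
and there are real numbers $\alpha,\beta$ such that
\begin{subequations}\label{eq:st}
\begin{align}
s_i&=\alpha+x_i, & t_i&=\beta-(Ax)_i\qquad(i=1,\dots,d),\label{eq:sti}\\
s_0&=\alpha+\one^\T x/W, & t_0&=\beta-\one^\T Ax/W,\label{eq:st0}
\end{align}
\end{subequations}
and
\begin{equation}\label{eq:energy}
x^\T Ax\geq W^2\alpha^+\beta^+.
\end{equation}
\end{lemma}

\begin{proof}
Define a linear form $\mu$ on $\R^n$ and a $d\times n$ matrix $R$ by
\[ \mu(z)=\frac1W\Big(\frac{\one^\T z}{\sqrt n}-z_0\Big),\qquad (Rz)_i=z_i-\mu(z)\quad(i=1,\dots,d). \]
The columns of $R$ are $r_0,\dots,r_d$, and $R\one=0$ because $\mu(\one)=1$. If $\one^\T z=0$, then $(Rz)_i=z_i+z_0/W$, so
\[ (Rz)^\T Rz=z^\T z+\Big(-1-\frac2W+\frac d{W^2}\Big)z_0^2=z^\T z. \]
Hence $R$ maps $\one^\perp$ isometrically onto $\R^d$. This proves the first assertion and shows that $RR^\T=I$. Substituting $\one^\T z=\sqrt n\,(W\mu(z)+z_0)$, we also obtain
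\begin{equation}\label{eq:zero}
\one^\T Rz=\one^\T z-z_0-d\mu(z)=W\big(z_0-\mu(z)\big)\qquad(z\in\R^n).
\end{equation}

The inequalities in \eqref{eq:compl} hold by definition, and the equations follow from $\sum_js_jt_j=\langle x,x-x\rangle=0$. With $E=x^\T Ax$ we have $t=E\one-R^\T Ax$. Therefore
\[ Rs=x,\qquad Rt=-Ax,\qquad \one^\T s=1,\qquad\one^\T t=nE. \]
Take $\alpha=\mu(s)$ and $\beta=\mu(t)$. Then \eqref{eq:sti} is the definition of $R$, and \eqref{eq:st0} is \eqref{eq:zero}. Finally, $s_0,t_0\geq0$ give $\alpha\leq1/(W\sqrt n)$ and $\beta\leq\sqrt n\,E/W$, which implies \eqref{eq:energy}.
\end{proof}

The numbers $\alpha$ and $\beta$ need not be positive. The factor $W^2$ in \eqref{eq:energy} is what we gain from a large dimension.

\section{Infeasibility certificates for a banded system}\label{sec:certificates}

Let $d\geq4$. We choose
\begin{equation}\label{eq:A}
A=DMD,\qquad D=\operatorname{diag}(10,10^2,\dots,10^d),
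\end{equation}
where $M$ is the symmetric $d\times d$ matrix with unit diagonal whose nonzero entries above the diagonal are
\[ M_{12}=-0.3,\qquad M_{14}=0.15,\qquad M_{i,i+1}=0.2\ \ (i\geq2),\qquad M_{i,i+2}=-0.1\ \ (i\geq1). \]
With the convention $u_i=0$ for $i>d$, the equation $w=Mu$ reads
\begin{equation}\label{eq:rows}
\begin{aligned}
w_1&=u_1-0.3u_2-0.1u_3+0.15u_4,\\
w_2&=u_2-0.3u_1+0.2u_3-0.1u_4,\\
w_4&=u_4+0.2(u_3+u_5)-0.1(u_2+u_6)+0.15u_1,\\
w_i&=u_i+0.2(u_{i-1}+u_{i+1})-0.1(u_{i-2}+u_{i+2})\qquad(i=3,\ i\geq5).
\end{aligned}
\end{equation}
The absolute values of the off-diagonal entries in row $i$ add up to at most $\theta_i$, where $\theta_1=0.55$, $\theta_4=0.75$, and $\theta_i=0.6$ otherwise. In particular, the eigenvalues of $M$ are at least $1/4$, and $A$ is positive definite.

The signs are chosen as follows. Every index $k<d$ is joined to a larger index by a positive entry, and every index $m>1$ is joined to a smaller one by a negative entry. These entries form two edge-disjoint trees, rooted at $d$ and at $1$, comparable to the shadowing trees of \cite{BDPR}. Consider a coordinate of $u=Dx$ of largest absolute value at an equilibrium $x$. If it is positive, the first tree will force its index to be $d$. If it is negative, the second tree will force its index to be $1$.

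\begin{lemma}\label{lem:key}
Let $d\geq4$, $\alpha,\beta\in\R$, $u\in\R^d\setminus\{0\}$ and $w=Mu$. Put $a_i=10^i\alpha$ and $b_i=10^{-i}\beta$. Suppose that
\begin{subequations}\label{eq:system}
\begin{gather}
u_i\geq-a_i,\qquad w_i\leq b_i,\qquad(u_i+a_i)(b_i-w_i)=0\qquad(i=1,\dots,d),\label{eq:sys1}\\
u^\T w\geq999^2\,\alpha^+\beta^+.\label{eq:sys2}
\end{gather}
\end{subequations}
Then one of the following holds:
\begin{enumerate}
\item[(a)] $u_i>-a_i$ for all $i\geq2$, and $\sum_i10^{-i}|u_i|<2\alpha$;
\item[(b)] $w_i<b_i$ for all $i\leq d-1$, and $\sum_i10^{i}|w_i|<8\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statement is invariant under multiplying $(u,\alpha,\beta)$ by a positive number, so assume $\max_i|u_i|=1$. Then
\begin{equation}\label{eq:close}
|w_i-u_i|\leq\theta_i,\qquad|w_i|\leq1.75.
\end{equation}
Over the indices with $u_i=-a_i$, the numbers $|u_i|=10^i|\alpha|$ are at most $1$, so their sum is at most $10/9$. At the remaining indices $w_i=b_i$, so there the numbers $|w_i|$ sum to at most $1.75\cdot10/9$. Hence $u^\T w\leq2\cdot1.75\cdot10/9<3.9$, and \eqref{eq:sys2} yields
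\begin{equation}\label{eq:small}
a_i^+b_j^+\leq10^{i-j}\eps\quad\text{for all }i,j,\qquad\text{where }\eps=4\cdot10^{-6}.
\end{equation}
All numerical bounds on $u_i$ below hold trivially when $i>d$.

\smallskip
\noindent\textit{Case 1: $u_k=1$ for some $k$.}
Here $b_k\geq w_k\geq1-\theta_k\geq0.25$. For $i<k$ we get $b_i\geq2.5>w_i$, and hence $u_i=-a_i$. If $k=d$, then (b) holds, because $\sum_i10^i|w_i|<2\cdot10^d\leq8\beta$.

Suppose that $k<d$; we derive a contradiction. The equation $u_k=-a_k$ would give $u_{k+1}\geq-a_{k+1}=10$, so $w_k=b_k$. Together with \eqref{eq:small}, this shows that
\begin{equation}\label{eq:far}
w_i\leq10^{k-i}w_k,\qquad u_i\geq-\frac{10^{i-k}\eps}{1-\theta_k}\qquad(i=1,\dots,d).
\end{equation}

\noindent$\bullet$ \textit{$k\geq2$.}
By \eqref{eq:far}, $u_i\geq-0.0016$ for $i\leq k+2$. For $i<k$ we also have
\[ u_i=-10^{i-k-1}a_{k+1}\leq10^{i-k-1}u_{k+1}\leq0.01. \]
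By \eqref{eq:close} and \eqref{eq:far}, $u_{k+3}\leq0.602$. Now \eqref{eq:rows} gives
\[ w_{k+1}-0.1w_k=0.1+0.98u_{k+1}+0.21u_{k+2}-0.1u_{k+3}+\rho, \]
where $\rho$ is a combination of the $u_i$ with $i<k$ whose coefficients have total absolute value at most $0.3$. The right-hand side is at least $0.1-0.002-0.061-0.003>0$, contrary to \eqref{eq:far}.

\noindent$\bullet$ \textit{$k=1$.}
Since $w_1\leq1.55$, \eqref{eq:far} gives $w_2\leq0.155$, $w_4<0.002$, and
\[ u_3\geq-0.001,\qquad u_4\geq-0.009,\qquad u_5\geq-0.09. \]
Thus $u_2=w_2+0.3-0.2u_3+0.1u_4\leq0.556$. Moreover $u_6\leq0.601$ by \eqref{eq:close} and \eqref{eq:far}. We obtain the contradiction
\[ w_4\geq-0.009-0.2\cdot0.091-0.1\cdot1.157+0.15>0.007. \]

\smallskip
\noindent\textit{Case 2: $u_m=-1$ for some $m$.}
Here $a_m\geq1$. For $i>m$ we get $u_i>-10\geq-a_i$, and hence $w_i=b_i$. If $m=1$, then (a) holds, because $\sum_i10^{-i}|u_i|<1/9<2\alpha$.

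Suppose that $m>1$. Since $w_m\leq-0.25$, the equation $w_m=b_m$ would give $w_{m-1}\leq b_{m-1}\leq-2.5$, contrary to \eqref{eq:close}. So $a_m=1$, and by \eqref{eq:small},
\begin{equation}\label{eq:near}
u_i\geq-10^{i-m},\qquad w_i\leq10^{m-i}\eps\qquad(i=1,\dots,d).
\end{equation}
If $m\leq3$, we have in addition $w_4=b_4=b_1/1000\geq w_1/1000\geq-0.002$. In each of the following cases we contradict the upper bounds in \eqref{eq:near}.

\noindent$\bullet$ \textit{$m=2$.}
By \eqref{eq:close}, $u_3\leq0.601$ and $u_4\geq-0.752$. Hence
\[ w_1\geq-0.1+0.3-0.1\cdot0.601-0.15\cdot0.752>0.02>10\eps. \]

\noindent$\bullet$ \textit{$m=3$.}
We have $u_3+u_5\leq0$ and $u_2+u_6\geq-1.1$, so the formula for $w_4$ gives $u_4\geq-0.112-0.15u_1$. Since $u_1\geq-0.01$,
\[ w_1+0.3w_2=0.91u_1+0.04+0.12u_4\geq0.892u_1+0.026>0.01>103\eps. \]

\noindent$\bullet$ \textit{$m=4$.}
Since $u_2\geq-0.01$ and $u_3\geq-0.1$,
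\[ w_2+0.3w_1=0.91u_2+0.17u_3+0.055>0.02>400\eps. \]

\noindent$\bullet$ \textit{$m\geq5$.}
The negative entries in row $m-4$ of $M$ have total absolute value at most $0.4$. Its positive off-diagonal entries add up to at most $0.55$ and lie in columns $i\leq m-1$, where $u_i\geq-0.1$. Therefore $u_{m-4}\leq10^4\eps+0.4+0.055<0.5$. Consequently
\[ w_{m-2}\geq-0.01-0.2\cdot0.101-0.1\,(0.5-1)-0.15\cdot10^{-5}>0.01>100\eps, \]
where the term $0.15\cdot10^{-5}$ is needed only for $m=6$.
\end{proof}

\section{Simplices with two equilibria}

\subsection{Homogeneous simplices}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d\geq10^6$, so that $W\geq999$. Consider the simplex $\Delta$ with vertices \eqref{eq:vertices} in the inner product \eqref{eq:A}. Let $x$ be an equilibrium point, take $s,t,\alpha,\beta$ from Lemma~\ref{lem:reduction}, and put $u=Dx\neq0$ and $w=Mu=D^{-1}Ax$. Then
\[ u_i+a_i=10^is_i,\qquad b_i-w_i=10^{-i}t_i,\qquad u^\T w=x^\T Ax. \]
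So \eqref{eq:system} follows from \eqref{eq:compl} and \eqref{eq:energy}, and Lemma~\ref{lem:key} applies.

In case (a), $s_2,\dots,s_d>0$ and $\sum_i|x_i|<2\alpha$. By \eqref{eq:st0}, also $s_0>0$. Hence $t_j=0$ for all $j\neq1$, which means that $x$ is the orthogonal projection of the origin onto the hyperplane of the facet opposite $r_1$.

In case (b), $t_1,\dots,t_{d-1}>0$ and $\sum_i|(Ax)_i|<8\beta$. By \eqref{eq:st0}, also $t_0>0$. Hence $s_j=0$ for all $j\neq d$, that is, $x=r_d$.

Thus there are at most two equilibrium points, which suffices by Section~\ref{sec:def}.
\end{proof}

\subsection{Loaded simplices}

In a \emph{loaded} simplex, any interior point may be designated as the center of mass. Alm\'adi, Dawson, Domokos and Reg\H{o}s \cite{ADDR} proved that no loaded tetrahedron is mono-monostatic. This obstruction disappears in the next dimension.

\begin{theorem}\label{thm:loaded}
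For every $d\geq4$ there is a loaded $d$-dimensional simplex with exactly two equilibrium points.
\end{theorem}

\begin{proof}
Take the simplex defined by $x_i\geq-1$ $(i=1,\dots,d)$ and $\one^\T x\leq10^6$, with center of mass at the origin and the inner product \eqref{eq:A}. An equilibrium point $x$ maximizes $y\mapsto(Ax)^\T y$ on the simplex. By linear programming duality, $Ax=\beta\one-t$ with $\beta\geq0$ and $t\geq0$, where
\[ t_i(x_i+1)=0\quad(i=1,\dots,d),\qquad\beta\,(10^6-\one^\T x)=0. \]
It follows that $x^\T Ax=10^6\beta+\one^\T t\geq10^6\beta$, so Lemma~\ref{lem:key} applies to $u=Dx$ with $\alpha=1$. In case (a), $x$ lies on no facet other than $x_1=-1$, so it is the projection of the origin onto that facet. In case (b), $t_1,\dots,t_{d-1}$ and $\beta$ are positive, so $x$ is the vertex opposite the facet $x_d=-1$.
\end{proof}

\subsection{All possible numbers of equilibria}

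The regular simplex has an equilibrium on each of its $2^{d+1}-2$ nonempty proper faces. Deforming it into the simplex of Theorem~\ref{thm:main} produces every count that parity allows.

\begin{corollary}\label{cor:even}
Let $d\geq10^6$. A homogeneous $d$-simplex with exactly $N$ equilibria, all nondegenerate, exists if and only if $N$ is even and $2\leq N\leq2^{d+1}-2$.
\end{corollary}

\begin{proof}
Fix $\Delta$ and let $A$ range over all positive definite matrices. For a nonempty proper subset $J$ of $\{0,\dots,d\}$, let $F_J$ be the face with vertices $r_i$, $i\in J$, and let $x_J$ be the projection of the origin onto its affine hull. Put $\tau_{J,j}=\langle x_J,x_J-r_j\rangle$ for $j\notin J$. These are rational functions of $A$. They are positive at $A=I$, and positive everywhere if $|J|=d$.

The point $x_J$ is an equilibrium lying in $F_J$ exactly when its barycentric coordinates in $F_J$ and all $\tau_{J,j}$ are nonnegative. It is nondegenerate exactly when these numbers are positive. Every equilibrium arises in this way. Hence the number of equilibria is locally constant at each $A$ for which they are all nondegenerate.

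\smallskip
\noindent\textit{Crossing one wall.}
For $|J|\leq d-1$, call the set $\{A:\tau_{J,j}=0\}$ a \emph{wall}. Write $x=x_J$ and $K=J\cup\{j\}$. Let $L$ be the direction space of $F_J$, and let $y$ be the component of $r_j-x$ orthogonal to $L$. Then $x$ and $y$ are linearly independent modulo $L$, and
\[ \tau_{J,j}=-\langle x,y\rangle,\qquad x_K=x+\frac{\tau_{J,j}}{\langle y,y\rangle}\,y. \]
So the $j$-th barycentric coordinate of $x_K$ has the sign of $\tau_{J,j}$. In particular, degenerate equilibria occur only on walls. At a point lying on this wall and no other, $x_K=x_J$, so the remaining conditions for $F_J$ and $F_K$ coincide, and none of them is tight. Passing through such a point changes the number of equilibria by $0$ or $\pm2$.

\smallskip
\noindent\textit{Distinct walls meet in codimension at least two.}
When $A$ varies, $x$ and $y$ move parallel to $L$, to which both are orthogonal. Hence the derivative of $\tau_{J,j}$ in a direction $B$ is $-x^\T By$. The wall is thus a smooth hypersurface whose normal $xy^\T+yx^\T$ determines the pair of lines $\{\R x,\R y\}$.

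Choose a linear form $\varphi$ vanishing on $L$ with $\varphi(x)=\varphi(y)=1$. For $\ell\in L$, transporting the inner product by the map $z\mapsto z+\varphi(z)\ell$ keeps us on the wall and replaces $x,y$ by $x+\ell,y+\ell$. Therefore any open piece of the wall determines the unordered pair of subspaces $\{\R x+L,\ \R y+L\}$. The first is spanned by the $r_i$ with $i\in J$ and is parallel to no facet. The second is the direction space of $F_K$, which is parallel to a facet. So the piece determines $J$ and $K$. Since walls are semialgebraic, the claim follows.

\smallskip
After a small perturbation of $A$, the segment from $I$ to $A$ therefore meets the walls finitely often and one at a time. Along it the count starts at $2^{d+1}-2$ and changes in steps of $2$. This proves that $N$ is even, and the bounds on $N$ are clear. Taking for $A$ the matrix \eqref{eq:A} shows that every even value in the range occurs.
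\end{proof}

\section{The sharp threshold: a homogeneous mono-monostatic simplex with 11 vertices}\label{sec:ten}

Dawson \cite{Dawson} obtained mono-stable simplices by perturbing a degenerate, low-dimensional configuration; see also the discussion in \cite{PRDB}. We use this idea twice in the same simplex. One planar configuration governs the vertices, and a second one governs the facets.

The next lemma combines the shadowing relation of \cite{BDKR}, in the Gram matrix form used in \cite{PRDB}, with polarity as in \cite{balancing}. We write $G^\dagger$ for the Moore--Penrose inverse of $G$.

\begin{lemma}\label{lem:gram}
Let $G$ be a positive semidefinite $n\times n$ matrix with kernel $\R\one$. Then $G$ is the Gram matrix of the vertices $v_0,\dots,v_d$ of a $d$-simplex centered at the origin. If $G_{ij}>G_{ii}$ for some $j$, then $v_i$ is not an equilibrium point. If $G^\dagger_{ij}>G^\dagger_{ii}$ for some $j$, then the facet opposite $v_i$ carries no stable equilibrium.
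\end{lemma}

\begin{proof}
Write $G=V^\T V$, where $V$ is a $d\times n$ matrix with kernel $\R\one$, and let the $v_j$ be its columns. The first two assertions are then immediate. The columns $p_j$ of $(VV^\T)^{-1}V$ have Gram matrix $G^\dagger$ and satisfy $p_j^\T v_i=\delta_{ij}-1/n$. So the simplex is given by the inequalities $p_j^\T x\geq-1/n$. The projection of the origin onto the $i$-th facet hyperplane is $-p_i/(np_i^\T p_i)$, and it violates the $j$-th inequality if $p_i^\T p_j>p_i^\T p_i$.
\end{proof}

\begin{definition}
An $n\times2$ matrix $Z$ of rank $2$ is a \emph{spiral} if its rows $z_0,\dots,z_d$ sum to zero and, for every index $i$ except one (the \emph{root}), there is an index $j(i)$ such that
\begin{equation}\label{eq:margin}
z_i\cdot(z_{j(i)}-z_i)>0.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:two}
If there are $n\times2$ spirals $X$ and $Y$ with $X^\T Y=0$, then there is a homogeneous $(n-1)$-simplex with $S=U=1$.
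\end{lemma}

\begin{proof}
The line $\R\one$ and the column spaces of $X$ and $Y$ are mutually orthogonal. Let $\Pi$ be the orthogonal projection onto the orthogonal complement of their sum. For $\lambda>0$ put
\[ G=\lambda XX^\T+\Pi+\lambda^{-1}(YY^\T)^\dagger,\qquad\text{so that}\qquad G^\dagger=\lambda YY^\T+\Pi+\lambda^{-1}(XX^\T)^\dagger. \]
The matrix $G$ is positive semidefinite with kernel $\R\one$. As $\lambda\to\infty$, we have $G/\lambda\to XX^\T$ and $G^\dagger/\lambda\to YY^\T$. For large $\lambda$, the strict inequalities \eqref{eq:margin} and Lemma~\ref{lem:gram} exclude all vertices but one and all facets but one.
\end{proof}

Table~\ref{tbl:spirals} gives such a pair for $n=11$. Each matrix consists of a root and two chains of five points, like the double Conway spiral of Domokos and Kov\'acs \cite{DK}. The two are shaped and labeled so as to be orthogonal.

\begin{table}[ht]
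\caption{Two orthogonal spirals. The margin is the left-hand side of \eqref{eq:margin}.}
\label{tbl:spirals}
\centering
\begin{tabular}{rrrrrrrrr}
\toprule
&\multicolumn{4}{c}{$X$}&\multicolumn{4}{c}{$Y$}\\
\cmidrule(rl){2-5}\cmidrule(rl){6-9}
$i$&$X_{i1}$&$X_{i2}$&$j(i)$&margin&$Y_{i1}$&$Y_{i2}$&$j(i)$&margin\\
\midrule
0 & $100$ & $0$ & root & & $-294$ & $-207$ & 3 & 2115\\
1 & $33$ & $47$ & 0 & 2 & $-324$ & $101$ & 5 & 1613\\
2 & $-2$ & $45$ & 1 & 20 & $1001$ & $-1$ & root & \\
3 & $-21$ & $32$ & 2 & 17 & $-216$ & $-328$ & 10 & 1160\\
4 & $-29$ & $20$ & 3 & 8 & $-26$ & $454$ & 6 & 808\\
5 & $-32$ & $10$ & 4 & 4 & $-295$ & $210$ & 8 & 1390\\
6 & $38$ & $-48$ & 0 & 52 & $362$ & $478$ & 2 & 2356\\
7 & $-4$ & $-44$ & 6 & 8 & $360$ & $-479$ & 2 & 1798\\
8 & $-22$ & $-31$ & 7 & 7 & $-215$ & $329$ & 4 & 490\\
9 & $-29$ & $-21$ & 8 & 7 & $-326$ & $-101$ & 0 & 274\\
10 & $-32$ & $-10$ & 9 & 14 & $-27$ & $-456$ & 7 & 39\\
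\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
\textit{The case $d\leq9$.}
It is proved in \cite{PRDB} that, in any dimension, a mono-unstable polyhedron with equal point masses at its vertices has at least $11$ vertices. For a simplex, this mass distribution has the same center of mass as the homogeneous one. So every homogeneous $d$-simplex with $d\leq9$ has $U\geq2$.

\smallskip
\noindent\textit{The case $d=10$.}
In Table~\ref{tbl:spirals}, both matrices have rank $2$, the four coordinate columns sum to zero, and all margins are positive. Adding the positive and the negative products separately, we find
\[ X^\T Y=\begin{pmatrix}43534-43534&47824-47824\\58826-58826&43684-43684\end{pmatrix}=0. \]
Thus Lemma~\ref{lem:two} applies.

\smallskip
\noindent\textit{The case $d>10$.}
Append $k=d-10$ copies of the row $z=(\delta,0)$ to both matrices, where $\delta>0$ is small. Replace their first eleven rows by $X_\delta=X-\frac k{11}\one z$ and $Y+C_\delta$, where $C_\delta$ solves
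\[ \one^\T C_\delta=-kz,\qquad X_\delta^\T C_\delta=-kz^\T z. \]
Since $\one$ and the columns of $X$ are linearly independent, there is a solution with $C_\delta\to0$ as $\delta\to0$. The enlarged matrices have zero column sums, and they are orthogonal because $X_\delta^\T Y=0$. For small $\delta$ the inequalities of the table persist. The first coordinates of both roots are positive, so each new row satisfies \eqref{eq:margin} with $j(i)$ equal to the root. Lemma~\ref{lem:two} applies again.
\end{proof}

\section{Discussion}

The G\"omb\"oc of \cite{VD} was found as a perturbation of a ball. The simplex of Theorem~\ref{thm:main} is very far from one. Since the eigenvalues of $M$ are at least $1/4$, its vertex $r_d$ has norm greater than $10^d/3$. On the other hand, the point $-2e_1/n$ has norm $20/n$ and lies outside the simplex. So the distances of the two equilibria from the center of mass differ by a factor of more than $10^d$. Having only two equilibria does not force a homogeneous body to be nearly round in high dimensions.

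Three questions are left open.
\begin{enumerate}
\item What is the smallest $d\geq2$ for which a homogeneous $d$-simplex can have exactly two equilibria? By Theorems~\ref{thm:main} and~\ref{thm:ten} it lies between $10$ and $10^6$. The constants in \eqref{eq:A} were chosen to keep the certificates short, and we expect the true value to be far below $10^6$.
\item How many vertices does the smallest homogeneous mono-monostatic polyhedron have for $3\leq d\leq9$? It cannot be a simplex. Our constructions give no new bound in these dimensions, and in particular none for the problem in $\R^3$.
\item Corollary~\ref{cor:even} concerns the total number of equilibria. Which numbers of equilibria can be prescribed separately on the faces of each dimension of a simplex? For bounded counts and large $d$, it is natural to ask whether the Morse relations for the sphere are the only restriction. Theorem~\ref{thm:main} settles the extreme case of this question.
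\end{enumerate}

\end{document}
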